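\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pmid}{\mathrm{mid}}
\newcommand{\pout}{\mathrm{out}}
\newcommand{\tg}{\mathrm{tg}}
\newcommand{\im}{\mathrm{Im}\,}
\title{Computing the hyperarithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kieu proposed to decide Hilbert's tenth problem by interpolating linearly in time between two polynomial Hamiltonians on finitely many bosonic modes. We determine what such interpolations can decide when an evolution is any solution of the Schr\"odinger equations for the number-state amplitudes that conserves total probability. They decide exactly the hyperarithmetic sets. In particular, one fixed pair of Hamiltonians on 21 modes decides the truth of every sentence of first-order Arithmetic in unit time. The input is a number state and the output is a photon count, which is never wrong and is inconclusive with arbitrarily small probability. The Hamiltonian is essentially self-adjoint at every instant, and a unitary propagator exists. The evolution is not unique, but every evolution gives the same output statistics. We also show that if the amplitude equations have unique bounded solutions, as they do for Kieu's own Hamiltonians, then only Turing computable sets are decided.
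\end{abstract}

\tableofcontents

\begin{flushright}
{\em Ignoramus et ignorabimus}\\
Emil du Bois-Reymond
\end{flushright}

\section{Introduction}

In~\cite{kieu}, Kieu proposed to decide Hilbert's tenth problem with a Hamiltonian of the form
\begin{equation}
H(t)=(1-t)H_I+tH_P,\qquad 0\le t\le 1, \label{H}
\end{equation}
where $H_I$ and $H_P$ are polynomials in finitely many creation and annihilation operators. The proof was deferred, and serious objections have been raised~\cite{tsirelson,smith,hodges}. For Chaitin's number $\Omega$ the proposal called for infinitely many modes. Arithmetic with unrestricted quantifiers was left out of reach.

This article keeps the form~(\ref{H}) and changes the two polynomials. We prove that all of these problems, and indeed all hyperarithmetic problems, can then be decided on finitely many modes in a time fixed in advance. We also prove that nothing more can be decided. The mechanism is the conservation of probability, and no adiabatic argument is used. The results concern the Schr\"odinger equation as defined in Sec.~\ref{sec:schr}; we make no claim that the Hamiltonians can be built.

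Sec.~\ref{sec:comp} recalls the computability theory we need. Sec.~\ref{sec:qm} describes Hamiltonians that carry probability in from infinity, and out again, at prescribed times. Sec.~\ref{sec:qc} reviews earlier work and states the two theorems. The algorithm and its proof occupy Sec.~\ref{sec:alg}. We discuss its limitations in Sec.~\ref{sec:dis} and its consequences in Sec.~\ref{sec:impl}, and we prove the matching upper bounds in Sec.~\ref{sec:back}.

\section{Computability and Noncomputability}\label{sec:comp}

\subsection{Diophantine sets}\label{sec:dio}

Let $\N=\{0,1,2,\dots\}$. We use the Davis--Putnam--Robinson--Matiyasevich theorem in Matiyasevich's nine-unknown form~\cite{mat,jones}: for every recursively enumerable $Z\subseteq\N^k$ there is a polynomial $D_0$ with integer coefficients such that
\begin{equation}
n\in Z\iff \exists x\in\N^9:\ D_0(n,x)=0. \label{mrdp}
\end{equation}
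The case $k>1$ follows from $k=1$ by a polynomial injection $\N^k\to\N$.

\subsection{Hyperarithmetic sets and games}

A {\em tree} is a nonempty set of finite sequences of natural numbers that is closed under initial segments. It is {\em well founded} if it has no infinite branch. Its elements then have ordinal ranks, and we may argue by induction on rank.

A set $A\subseteq\N$ is $\Sigma^1_1$ if ``$e\in A$'' can be written as ``there is a function $f:\N\to\N$ such that $R(e,f)$'', with $R$ arithmetical. By Kleene's normal form, this holds exactly when there are trees $S_e$, computable uniformly in $e$, such that $S_e$ has an infinite branch if and only if $e\in A$. By another theorem of Kleene, $A$ is {\em hyperarithmetic} if and only if $A$ and its complement are both $\Sigma^1_1$. The hyperarithmetic sets include every arithmetical set, and also the set of true sentences of Arithmetic. See~\cite[Chs.~14--16]{rogers} for these facts.

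Call an element $p$ of a well-founded tree {\em winning} if some child $pj$ in the tree is not winning. This is a definition by induction on rank, and leaves are not winning. The following is standard.

\begin{lemma}\label{game}
If $A$ is hyperarithmetic, there are uniformly computable well-founded trees $G_e$ such that the root of $G_e$ is winning if and only if $e\in A$.
\end{lemma}

\begin{proof}
Take trees $S_e$ for $A$ and $S'_e$ for its complement. Let $G_e$ consist of the sequences whose first, third, \dots\ terms form an element of $S_e$ and whose second, fourth, \dots\ terms form an element of $S'_e$. One of $S_e,S'_e$ is well founded, so $G_e$ is.

If $e\in A$, fix an infinite branch of $S_e$. By induction on rank, every sequence of even length whose odd-numbered terms follow this branch is winning: appending the next term of the branch gives a child all of whose children are winning. So the root is winning. If $e\notin A$, the same argument with a branch of $S'_e$ shows that every child of the root is winning, so the root is not.
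\end{proof}

\section{Quantum Mechanics}\label{sec:qm}

\subsection{The Schr\"odinger equation}\label{sec:schr}

Let $\mathcal H$ be the Hilbert space of finitely many modes, and let $\mathcal F$ be the set of finite linear combinations of number states. A {\em polynomial Hamiltonian} is a hermitean polynomial in the operators $a_j,a_j^\dagger$ with coefficients in $\mathbb Q(i,\sqrt2)$. It maps $\mathcal F$ into itself. For~(\ref{H}), the Schr\"odinger equation for the amplitudes $c_n(t)=\langle n|\psi(t)\rangle$ is
\begin{equation}
i\,\dot c_n(t)=\sum_m\langle n|H(t)|m\rangle\,c_m(t), \label{S}
\end{equation}
and each sum is finite.

A {\em solution} is a function $\psi:[0,1]\to\mathcal H$ of bounded norm whose amplitudes are continuously differentiable and satisfy~(\ref{S}). It is {\em normalised} if $\|\psi(t)\|=1$ for every $t$. Solutions are weakly continuous, so normalised solutions are continuous in norm. A {\em propagator} is a family of unitary operators $U(t)$ with $U(0)=1$ such that $U(t)\psi_0$ is a solution for every $\psi_0\in\mathcal H$.

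Equation~(\ref{S}) says that
\begin{equation}
\langle\phi|\psi(t)\rangle-\langle\phi|\psi(0)\rangle=-i\int_0^t\langle H(r)\phi|\psi(r)\rangle\,dr \label{weak}
\end{equation}
for all $\phi\in\mathcal F$. Polynomial operators are continuous on the Schwartz space, in which $\mathcal F$ is dense. We may therefore replace $\mathcal F$ in~(\ref{weak}) by any other dense subspace of the Schwartz space.

\subsection{Hamiltonians of first order}

Describe $k$ modes in the number basis and the remaining five in the position basis. Then $\mathcal H=L^2(X)$ with $X=\N^k\times\R^5$. We call the $k$ occupation numbers {\em labels}, and each copy of $\R^5$ a {\em sector}.

Let $v$ be a real vector field on $\R^5$ whose components are integer polynomials in the coordinates and the labels, and are affine in $t$. Replace the labels by number operators and put
\begin{equation}
H(t)=\tfrac12\sum_j\,(v_jP_j+P_jv_j),\qquad P_j=-i\partial_j. \label{first}
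\end{equation}
This is of the form~(\ref{H}), with $H_I=H(0)$ and $H_P=H(1)$.

A {\em trajectory} is a maximal integral curve of $v$ in some sector. It is {\em alive} on an open interval of times. If the left end of this interval is finite, the trajectory is {\em born} then, coming from infinity. If the right end is finite, it {\em dies} then.

Let $O_{t,r}\subseteq X$ be the open set of points at time $r$ whose trajectories are also alive at time $t$. The flow $\Phi_{t,r}$ is a diffeomorphism from $O_{t,r}$ onto $O_{r,t}$. Define
\[
T_{t,r}f=|\det D\Phi_{r,t}|^{1/2}\;f\circ\Phi_{r,t}\ \text{ on }O_{r,t},\qquad T_{t,r}f=0\ \text{ elsewhere}.
\]
This operator maps $L^2(O_{t,r})$ unitarily onto $L^2(O_{r,t})$, and its adjoint is $T_{r,t}$. The next lemma is the method of characteristics. Part (b) is the Povzner--Nelson criterion~\cite{nelson}.

\begin{lemma}\label{transport}
(a) A function $\psi:[0,1]\to\mathcal H$ of bounded norm is a solution if and only if
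\begin{equation}
T_{r,t}\,\psi(t)=1_{O_{t,r}}\,\psi(r)\qquad\text{for all }r,t\in[0,1]. \label{char}
\end{equation}
(b) Fix $t_0$. If almost every integral curve of the frozen field $v(t_0,\cdot)$ exists for all times, then $H(t_0)$ is essentially self-adjoint on $\mathcal F$.
\end{lemma}

\begin{proof}
We test with $C_c^\infty(X)$, which is dense in the Schwartz space.

(a) Let $\psi$ be a solution and let $\phi\in C_c^\infty(O_{t,r})$. For $\theta$ between $r$ and $t$, the functions $\phi(\theta)=T_{\theta,r}\phi$ are jointly smooth, have supports in one compact set, and satisfy $i\dot\phi=H(\theta)\phi$. By~(\ref{weak}) and the product rule, $\langle\phi(\theta)|\psi(\theta)\rangle$ is constant. This gives~(\ref{char}).

Conversely, assume~(\ref{char}) and fix $r$ and $\phi\in C_c^\infty(X)$. For $t$ near $r$ the support of $\phi$ lies in $O_{r,t}$, so $\langle\phi|\psi(t)\rangle=\langle T_{r,t}\phi|\psi(r)\rangle$. At $t=r$ this has derivative $-i\langle H(r)\phi|\psi(r)\rangle$. In particular $\psi$ is weakly continuous. The derivative is therefore continuous in $r$, and~(\ref{weak}) follows.

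(b) If $H(t_0)^*\chi=\pm i\chi$, then $e^{\pm\theta}\chi$ is a solution for the frozen field. For that field the operators $T$ are unitary, so by (a) every solution has constant norm. Hence $\chi=0$.
\end{proof}

Thus the equation fixes the wave function along each trajectory, but leaves it free on trajectories that are born after time $0$.

\subsection{Passage through infinity}

Our basic element is the following equation for a complex variable $w$, with $\sigma$ real and $\lambda$ a continuous real function:
\begin{equation}
\dot w=-w^2+\lambda(t)\,|w|^2w\,\bigl(1-(t-\sigma)w\bigr). \label{w}
\end{equation}
The real axis is invariant, and we consider only solutions off it. In terms of
\[
\delta=1/w-(t-\sigma)
\]
the equation becomes
\begin{equation}
\dot\delta=-\lambda|w|^2\,\delta. \label{delta}
\end{equation}

\begin{lemma}\label{one}
Let $w$ be a non-real solution of~(\ref{w}).

(a) At a time $t_*$ where $\lambda$ is continuous, $w$ can blow up only if $t_*=\sigma$. If it blows up as $t\downarrow\sigma$, then $\lambda(\sigma)\le0$.

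(b) Let $c,h_0>0$ and $t_0=\sigma\mp h_0$, and suppose $\pm\lambda>c+h_0$ between $t_0$ and $\sigma$. If $|\delta(t_0)|^2<ch_0$, then $w$ exists from $t_0$ up to $\sigma$ and blows up there.

(c) If the factor $t-\sigma$ in~(\ref{w}) is replaced by a constant $\tau\ne0$, no non-real solution blows up where $\lambda$ is continuous.
\end{lemma}

\begin{proof}
(a) By~(\ref{delta}), $\delta$ stays on a fixed non-real ray from the origin. If $|w|\to\infty$, then $\im\delta=\im(1/w)\to0$, and so $\delta\to0$. Hence $t_*-\sigma=\lim(1/w-\delta)=0$. If $\lambda(\sigma)>0$, then $|\delta|$ decreases with $t$ near $\sigma$, so it cannot tend to $0$ as $t\downarrow\sigma$.

(b) Put $h=|t-\sigma|$ and $F=|\delta|^2$. Since $|w|^{-2}\le2(F+h^2)$,
\[
\frac{dF}{dh}=2|\lambda|\,|w|^2F\ \ge\ \frac{|\lambda|F}{F+h^2}.
\]
Wherever $F=ch$, the right-hand side equals $|\lambda|c/(c+h)>c$. So the inequality $F<ch$ persists as $h$ decreases. By (a) the solution exists up to $\sigma$. There $\delta\to0$, and hence $1/w\to0$.

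(c) Now $\delta=1/w-\tau$ satisfies $\dot\delta=1-\dot\Lambda\,\delta$, where $\dot\Lambda=\lambda|w|^2$. A blow-up means $\delta\to-\tau$ in finite time. Since $\im\delta$ is a nonzero multiple of $e^{-\Lambda}$, this forces $\Lambda\to+\infty$. But $\xi=\mathrm{Re}\,\delta$ tends to $-\tau\neq0$, so $\frac{d}{dt}(\log|\xi|+\Lambda)=1/\xi$ stays bounded. This is a contradiction.
\end{proof}

We couple two such equations, one to produce births and one to produce deaths. For real $s,s'$ and $\kappa\ge5$, consider on $\C^2$
\begin{equation}
\begin{aligned}
\dot w_1&=-w_1^2-g(w_2)\,|w_1|^2w_1\bigl(1-(t-s)w_1\bigr),\\
\dot w_2&=-w_2^2+\kappa\,|w_2|^2w_2\bigl(1-(t-s')w_2\bigr),\\
g(w_2)&=(s'-s)|w_2|^2-|1+(s'-s)w_2|^2 .
\end{aligned}\label{two}
\end{equation}
Write $\delta_2=1/w_2-(t-s')$. The function $g$ is chosen so that
\begin{equation}
g(w_2(s))=|w_2(s)|^2\,\bigl(s'-s-|\delta_2(s)|^2\bigr). \label{g}
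\end{equation}
From now on we discard the trajectories on which $w_1$ or $w_2$ is real. They form a null set.

\begin{lemma}\label{channel}
(a) Trajectories of~(\ref{two}) are born only at time $s$, and die only at time $s$ or $s'$.

(b) If $0<s'-s<3$, every trajectory born at $s$ dies at $s'$. At each intermediate time, these trajectories occupy a set with nonempty interior.

(c) If $s<0<s'<1$, every trajectory alive at time $0$ with $|\delta_2(0)|^2<(\kappa-3)s'$ dies at $s'$.

(d) If $t_0\notin\{s,s'\}$, almost every integral curve of the field frozen at $t_0$ exists for all times.
\end{lemma}

\begin{proof}
The equation for $w_2$ does not involve $w_1$. By Lemma~\ref{one}(a), $w_2$ never blows up backwards in time, and it blows up forwards only at $s'$. While $w_2$ is finite, $w_1$ solves~(\ref{w}) with $\lambda=-g(w_2)$ and $\sigma=s$. This proves (a). Applying Lemma~\ref{one}(c) first to $w_2$ and then to $w_1$ proves (d). Lemma~\ref{one}(b) with $c=\kappa-3$ proves (c).

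For (b), a birth at $s$ requires $g(w_2(s))\ge0$, by Lemma~\ref{one}(a). Then~(\ref{g}) gives
\[
|\delta_2(s)|^2\le s'-s<(\kappa-3)(s'-s).
\]
By Lemma~\ref{one}(b), $w_2$ blows up at $s'$.

To obtain an open set of births, choose a non-real $w_2(s)$ with $|\delta_2(s)|^2<s'-s$. There are $c>0$ and $0<h_0<\min(c,s'-s)$ such that $g(w_2(t))>2c$ on $[s,s+h_0]$, and this remains true for nearby solutions $w_2$. By Lemma~\ref{one}(b), every non-real $w_1$ with $|1/w_1(s+h_0)-h_0|^2<ch_0$ then blows up as $t\downarrow s$.
\end{proof}

\section{Quantum Computation}\label{sec:qc}

\subsection{Earlier models}

Nielsen~\cite{nielsen} observed that the postulates of Quantum Mechanics allow observables and unitary operators that solve the halting problem. The halting function enters the definition of those operators. The attraction of Kieu's proposal is that his operators are polynomials, which can be written down in full.

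The strongest rigorous results that we know of for polynomial Hamiltonians are those of Rudolph et al.~\cite{energy}. They show that polynomial-time bosonic circuits can simulate computations whose length is a tower of exponentials. They also show that circuits with bounded photon-number moments decide only Turing computable sets, and they conjecture the same without such bounds. Their gates have time-independent Hamiltonians.

\subsection{Computation by linear interpolation}

We say that a pair $(H_I,H_P)$ {\em decides} $A\subseteq\N$ if, for every $e\in\N$, the following two conditions hold.
\begin{itemize}
\item There is a normalised solution with $\psi(0)=|e,0,\dots,0\rangle$.
\item For {\em every} such solution, counting the photons in the last mode at $t=1$ gives, with probability at least $2/3$, the result $2$ if $e\in A$ and the result $1$ if $e\notin A$.
\end{itemize}
The second condition prevents the answer from being hidden in a choice of solution, or of boundary conditions at infinity.

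\begin{theorem}\label{main}
Let $A\subseteq\N$ be hyperarithmetic and let $0<\epsilon<1$. There are polynomial Hamiltonians $H_I,H_P$ on 21 modes with the following properties.
\begin{enumerate}
\item[(i)] For every $t\in[0,1]$, $H(t)$ is essentially self-adjoint on $\mathcal F$.
\item[(ii)] For each $e$ there is $\mu_e\ge1-\epsilon$ such that, in every normalised solution with $\psi(0)=|e,0,\dots,0\rangle$, the final photon count has the following distribution. With probability $\mu_e$ it is $2$ if $e\in A$ and $1$ if $e\notin A$. Otherwise it is $0$.
\item[(iii)] A propagator exists.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{upper}
Every set decided by a pair of polynomial Hamiltonians is hyperarithmetic. If $\psi\equiv0$ is the only solution with $\psi(0)=0$, then the set is Turing computable.
\end{theorem}

Together, the theorems show that the sets decided by~(\ref{H}) are exactly the hyperarithmetic ones.

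\section{Quantum algorithm for the hyperarithmetic sets}\label{sec:alg}

\subsection{General approach}

By Lemma~\ref{channel}, a sector can receive probability from infinity at one time and return it at a later time. In a normalised solution, what disappears must reappear at once. The equation does not say in which sector it reappears, but only sectors with births at that time are available. The time of disappearance is thus the one piece of information that is sure to survive, and we use it as the memory of the computer.

We lay out on the time axis a network that evaluates the games of Lemma~\ref{game}. Its vertices are short time intervals, and its edges are families of trajectories. A Diophantine equation switches on just the sectors that describe edges. The use of a Diophantine polynomial in number operators comes from~\cite{kieu}. The nesting of infinitely many subcomputations in a finite time follows the relativistic computers of Hogarth~\cite{hogarth} and Welch~\cite{welch}.

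\subsection{The network}

Fix the trees $G_e$ of Lemma~\ref{game}. The vertices of the network are disjoint closed intervals, called {\em ports}. Three of them lie outside $[0,1]$:
\[
\mathrm{START}=[-1,-\tfrac12],\qquad \mathrm{YES}=[\tfrac65,\tfrac75],\qquad \mathrm{NO}=[\tfrac85,\tfrac95].
\]
The others belong to {\em boxes}. A box $B$ consists of a closed interval $J(B)$, an element $p$ of some $G_e$, a number $j$, and a {\em target} port $\tg(B)$ later than $J(B)$. Call $B$ {\em successful} if $p$ has a child $pk\in G_e$, with $k\ge j$, that is not winning.

Divide $J(B)$ into 13 equal parts. The second, sixth and twelfth parts are ports, called $\pin(B)$, $\pmid(B)$ and $\pout(B)$. Further boxes and edges are generated by the following rules.
\begin{enumerate}
\item If $pj\in G_e$, the fourth part is the interval of the {\em test box} $C$. It has element $pj$, number $0$ and target $\pmid(B)$. There are edges $\pin(B)\to\pin(C)$ and $\pout(C)\to\tg(B)$. If $pj\notin G_e$, there is instead an edge $\pin(B)\to\pmid(B)$.
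\item The eighth and tenth parts are the intervals of two {\em successors} $B'$ and $B''$. Each has element $p$, number $j+1$ and target $\tg(B)$. There are edges from $\pmid(B)$ to $\pin(B')$ and to $\pin(B'')$, and from $\pout(B')$ and $\pout(B'')$ to $\pout(B)$.
\item The generation starts from the {\em top boxes} $B_e$, $e\in\N$. The box $B_e$ has interval $[\frac{e+1}{e+2},\frac{e+2}{e+3}]$, the root of $G_e$ as its element, number $0$ and target YES. There is an edge $\pout(B_e)\to\mathrm{NO}$.
\item For each port $\beta$ of each box there is a {\em supply edge} $\mathrm{START}\to\beta$.
\end{enumerate}

The box $B_e$ is successful if and only if $e\in A$. A test box is successful if and only if its element is winning. Every edge goes forward in time, and the set of edges is a recursively enumerable set of pairs of rational intervals.

An edge {\em spans} the times strictly between its two ports. A time in $[0,1]$ is {\em free} if it lies in no port. The times $0$ and $1$ and the endpoints of every $J(B)$ are free. Each port of a box has an interval of free times on either side of it.

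\subsection{The time-dependent Hamiltonian}

We use sixteen labels $e,n_1,\dots,n_5,o,x_1,\dots,x_9$. The label $e$ is the first mode and $o$ is the last. The other five modes have coordinates $(y,z_1,z_2)\in\R\times\C^2$. Put
\[
Q=13(e+2)(e+3),\qquad Q'=13(e+1)(e+3)+1,\qquad d=Q+n_1,
\]
\[
b=\frac{n_2}{d}-1,\qquad \ell=\frac{1+n_3}{d},\qquad b'=\frac{Q'+n_4}{d},\qquad \ell'=\frac{1+n_5}{d}.
\]
We say that the labels {\em describe} the pair of intervals $[b,b+\ell]$, $[b',b'+\ell']$. With $e=0$, every edge is described by some $n=(n_1,\dots,n_5)$, since $d$ can be any sufficiently large common denominator.

Let $Z$ be the set of $(n,o)$ for which $n$, with $e=0$, describes an edge, and $o$ equals $2$ if that edge ends at YES, $1$ if it ends at NO, and $0$ otherwise. This set is recursively enumerable. Take $D_0$ as in~(\ref{mrdp}), and put
\[
D=\bigl(e^2+D_0(n,o,x)^2\bigr)\,\bigl(n_1+\dots+n_5+o+x_1+\dots+x_9\bigr).
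\]
Call a sector {\em active} if $D=0$; in the other sectors $D\geq1$. There are two kinds of active sector. Those with $e=0$ and $D_0=0$ describe edges, and every edge occurs among them. The {\em input sectors} $(e,0,\dots,0)$ describe an interval inside START followed by the port $\pin(B_e)$.

Define
\begin{equation}
s=b+\frac{\ell}{1+y^2}+3D,\qquad s'=b'+\frac{\ell'}{1+y^2}+3D. \label{times}
\end{equation}
With $M=d(1+y^2)\ge1$, both $S=Ms$ and $S'=Ms'$ are integer polynomials. Fix an integer $\kappa\ge3+8/\epsilon$. The vector field is
\begin{equation}
\begin{aligned}
\dot y&=0,\\
\dot z_1&=-Mz_1^2-\Gamma M^2|z_1|^2z_1\bigl(1-(Mt-S)z_1\bigr),\\
\dot z_2&=-Mz_2^2+\kappa M^2|z_2|^2z_2\bigl(1-(Mt-S')z_2\bigr),
\end{aligned}\label{field}
\end{equation}
where $\Gamma=M(S'-S)|z_2|^2-|1+(S'-S)z_2|^2$. Its real components are integer polynomials, affine in $t$. So~(\ref{first}) defines $H_I$ and $H_P$ on $16+5=21$ modes. In the variables $w_j=Mz_j$, the system~(\ref{field}) is exactly~(\ref{two}).

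For a fixed time $t_0$, each sector has at most four values of $y$ for which $s$ or $s'$ equals $t_0$. Lemmas~\ref{channel}(d) and~\ref{transport}(b) therefore prove part (i) of Theorem~\ref{main}.

\subsection{The form of the solutions}

In an inactive sector $s,s'>2$, so nothing is born or dies during $[0,1]$. In an active sector, Lemma~\ref{channel}(a) shows that births and deaths during $[0,1]$ occur only in ports. Moreover, for given $y$, every birth or death in a port $\beta$ occurs at the single time
\[
\tau_\beta(y)=\min\beta+\frac{|\beta|}{1+y^2},
\]
whatever the sector.

By Lemma~\ref{channel}, the trajectories that are alive at some time in $[0,1]$ fall into the following disjoint {\em classes}.
\begin{itemize}
\item The class of the supply edge $\mathrm{START}\to\beta$ consists of all trajectories, in any sector, that are alive at time $0$ and die in $\beta$.
\item The class of any other edge $\alpha\to\beta$ consists of the trajectories born in $\alpha$ in the active sectors describing that edge. They all die in $\beta$.
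\item The {\em idle} class consists of the trajectories alive throughout $[0,1]$. We say that it spans every time.
\end{itemize}
We identify each edge with its class. At a free time, the trajectories that are alive are precisely those of the classes spanning that time.

For each class $\gamma$, choose a free time $t_\gamma$ that it spans, taking $t_\gamma=0$ for the supply and idle classes. Let $X_\gamma\subseteq X$ be the Borel set that the class occupies at time $t_\gamma$. For every $y$, the section of $X_\gamma$ at $y$ has nonempty interior. This follows from Lemma~\ref{channel}(c) for supply edges, from Lemma~\ref{channel}(b) for other edges, and from the existence of inactive sectors for the idle class.

By Lemma~\ref{transport}(a), the solutions are exactly the functions of bounded norm of the form
\begin{equation}
\psi(t)=\sum_\gamma T_{t,t_\gamma}f_\gamma,\qquad f_\gamma\in L^2(X_\gamma). \label{form}
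\end{equation}
The terms have disjoint supports. Call $m_\gamma=\|f_\gamma\|^2$ the {\em mass} of $\gamma$. For a normalised solution,
\begin{equation}
\sum_{\gamma\text{ spans }t}m_\gamma=1\qquad\text{at every free time }t. \label{cut}
\end{equation}
Subtracting~(\ref{cut}) at two free times gives the {\em balance law}: the edges entering the interval between those times have the same total mass as the edges leaving it. In particular, the law applies to each box and to each port of a box.

\subsection{Every normalised solution gives the right answer}

Let $\psi$ be normalised, with $\psi(0)=|e,0,\dots,0\rangle$. The initial wave function lies in the input sector, where it is proportional to $\exp\bigl(-\frac12(y^2+|z_1|^2+|z_2|^2)\bigr)$. In that sector $s<0$, and $s'\in\pin(B_e)\subset(\frac12,1)$.

The supply edge of $\pin(B_e)$ therefore has a mass $\mu_e$ that depends only on $\psi(0)$. The idle class has mass $1-\mu_e$, and every other supply edge has mass zero. If $|z_2|^2\ge\epsilon$ at time $0$, then
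\[
|\delta_2(0)|^2\le(\epsilon^{-1/2}+1)^2\le4/\epsilon<(\kappa-3)s',
\]
and the trajectory dies at $s'$ by Lemma~\ref{channel}(c). The event $|z_2|^2\ge\epsilon$ has probability $\exp(-\epsilon)$, so $\mu_e\ge1-\epsilon$.

Now consider any box $B$. Apart from supply edges, the only edge that can enter $J(B)$ ends at $\pin(B)$. The edges leaving $J(B)$ are the edge from $\pout(B)$ and the edges $\pout(C)\to\tg(B)$, where $C$ runs over the test boxes of $B$ and of its iterated successors.

Write $m_{\pin}(B)$ for the total mass entering $J(B)$. Write $m_{\pout}(B)$ for the mass of the edge from $\pout(B)$, and $m_{\tg}(B)$ for the total mass of the other edges leaving $J(B)$. The list of edges and the balance law give
\begin{align}
m_{\tg}(B)&=\textstyle\sum_C m_{\pout}(C), \label{b0}\\
m_{\pin}(B)&=m_{\pout}(B)+m_{\tg}(B), \label{b1}\\
m_{\pout}(B)&=m_{\pout}(B')+m_{\pout}(B''). \label{b2}
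\end{align}
If $B$ has a test box $C$ of its own, the balance at $\pmid(B)$ also gives
\begin{equation}
m_{\pin}(B')+m_{\pin}(B'')=m_{\tg}(C). \label{b3}
\end{equation}

\begin{lemma}\label{force}
If $B$ is successful, then $m_{\pout}(B)=0$. If it is not, then $m_{\tg}(B)=0$.
\end{lemma}

\begin{proof}
Let $B$ have element $p$ and number $j$. We use induction on the rank of $p$, so the lemma holds for every test box $C$ in~(\ref{b0}).

If $B$ is not successful, all those test boxes have winning elements. They are successful, so each $m_{\pout}(C)$ vanishes, and hence $m_{\tg}(B)=0$.

If $B$ is successful, let $k\ge j$ be least such that $pk$ is in the tree and is not winning. We use a second induction, on $k-j$.

If $k=j$, the test box $C$ of $B$ is not successful, so $m_{\tg}(C)=0$. By~(\ref{b3}), no mass enters $B'$ or $B''$. By~(\ref{b1}), none leaves them. So~(\ref{b2}) gives $m_{\pout}(B)=0$.

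If $k>j$, both successors are successful with a smaller value of $k-j$. Again~(\ref{b2}) gives $m_{\pout}(B)=0$.
\end{proof}

The mass entering $B_e$ is $\mu_e$, and no mass enters any other top box. By~(\ref{b1}) and Lemma~\ref{force}, at $t=1$ the whole of $\mu_e$ lies on edges ending at YES if $e\in A$, and on the edge ending at NO if $e\notin A$. These classes lie in sectors with $o=2$ and $o=1$ respectively. The idle mass is still in the input sector, where $o=0$. This proves part (ii) of Theorem~\ref{main}.

\subsection{A unitary propagator}

We must still show that normalised solutions exist. In particular, the norm must be kept at the times where ports accumulate. We first construct a random route through the network, and then turn it into a propagator.

For each box, toss an independent fair coin to select one of its two successors. Put $B[0]=B$, and let $B[r+1]$ be the selected successor of $B[r]$. We define a set of edges $R(B)$, which leads from $\pin(B)$ to either $\pout(B)$ or $\tg(B)$. The definition is by induction on the rank of the element of $B$. For $r=0,1,2,\dots$, proceed from $\pin(B[r])$ as follows.
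\begin{itemize}
\item If $B[r]$ has no test box, take the edge to $\pmid(B[r])$. If it has a test box $C$, take the edge to $\pin(C)$ and then $R(C)$, which ends at $\pout(C)$ or at $\pmid(B[r])$.
\item From $\pout(C)$, take the edge to $\tg(B)$ and stop.
\item From $\pmid(B[r])$, take the edge to $\pin(B[r+1])$ and pass to $r+1$.
\end{itemize}
If this never stops, add all the edges $\pout(B[r+1])\to\pout(B[r])$, and say that $R(B)$ ends at $\pout(B)$.

By the same induction, the edges of $R(B)$ have disjoint spans, which lie between $\pin(B)$ and the end of $R(B)$. They cover every free time in that range, except possibly times that lie in $\bigcap_rJ(\tilde B[r])$ for some box $\tilde B$. Indeed, in the case that never stops, a free time in the range is covered on the way in, or is covered on the way out, or belongs to every $J(B[r])$.

The $2^r$ possible intervals $J(\tilde B[r])$ are disjoint and equally likely. A given time therefore lies in $\bigcap_rJ(\tilde B[r])$ with probability zero, and there are only countably many boxes $\tilde B$.

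To obtain a full route, choose a supply edge or the idle class, independently of the coins, giving each choice positive probability. The idle class is a route by itself. A supply edge is continued until YES or NO is reached:
\begin{itemize}
\item from $\pin(B)$, by $R(B)$;
\item from $\pmid(B)$, by the edge to the selected successor;
\item from $\pout(B)$, by the only edge available.
\end{itemize}
From a port of any box, at most four such moves lead to YES, to NO, or to a port of a strictly larger box. The continuation therefore ends after finitely many moves.

Let $\Xi$ be the probability space of all these choices, and let $E_\gamma\subseteq\Xi$ be the event that the route uses $\gamma$. Every $E_\gamma$ has positive probability, since a route can begin at any port of any box. We have shown that, for each free time $t$, the events $E_\gamma$ with $\gamma$ spanning $t$ partition $\Xi$ up to a null set.

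Let $Y_\gamma(t)$ be the set of $y$ for which the trajectories of $\gamma$ are alive at time $t$. Suppose that $t$ lies in a port $\beta$ and that $\tau_\beta(y)\neq t$. Then the classes alive at $(t,y)$ are those spanning a free time just before $\beta$, or those spanning a free time just after it. The equation $\tau_\beta(y)=t$ holds for at most two values of $y$. Hence, for {\em every} $t\in[0,1]$,
\begin{equation}
\text{the sets }Y_\gamma(t)\times E_\gamma\text{ partition }\R\times\Xi\text{ up to a null set}. \label{part}
\end{equation}

The space $L^2(X_\gamma)$ is a direct integral over $y$ of separable Hilbert spaces. All of them are infinite dimensional, because the sections of $X_\gamma$ have nonempty interior. A measurable field of Hilbert spaces of constant dimension is isomorphic to a constant field~\cite[Part II, Ch.~1]{dixmier}. So there are unitary maps
\[
V_\gamma:L^2(\R\times E_\gamma;\ell^2)\to L^2(X_\gamma)
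\]
that commute with multiplication by functions of $y$. Define
\[
W(t)=\sum_\gamma T_{t,t_\gamma}V_\gamma1_{E_\gamma}\ :\ L^2(\R\times\Xi;\ell^2)\to\mathcal H .
\]
The term $\gamma$ maps the functions supported in $Y_\gamma(t)\times E_\gamma$ isometrically onto the $L^2$ space of the set that $\gamma$ occupies at time $t$. It annihilates the functions supported elsewhere. By~(\ref{part}), $W(t)$ is unitary.

For every $f$, the function $W(t)f$ has the form~(\ref{form}) and is therefore a solution. So $U(t)=W(t)W(0)^{-1}$ is a propagator. This proves part (iii) and completes the proof of Theorem~\ref{main}.

\subsection{A simple illustration}

For Hilbert's tenth problem, enumerate the Diophantine equations, and for each of them enumerate the tuples of its unknowns. Let $G_e$ consist of the root and the one-term sequences $(j)$ for which the $j$-th tuple solves the $e$-th equation.

The probability then visits the boxes with numbers $0,1,2,\dots$ in ever shorter times. If some tuple is a solution, the corresponding test box sends it to YES. Otherwise it passes through infinitely many boxes in a finite time, comes back through the chain of ports $\pout(B[r])$, and leaves towards NO.

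This example shows why each box has two successors. With only one, all the searching probability would be at infinity at the single instant at which the search ends. With two, the end of the search is spread over a Cantor set of times, and no single instant carries any probability.

\section{Discussion of finer points}\label{sec:dis}

\subsection{Difference from earlier supertasks}

Norton~\cite{norton} showed that infinitely many transitions in a finite time can make the differential Schr\"odinger equation indeterministic. Nonuniqueness for transport equations is also well known~\cite{aizenman,depauw}. For a time-independent operator, escape to infinity is associated with a failure of essential self-adjointness; see~\cite{fischer} for bosonic polynomials. In Theorem~\ref{main} every instantaneous Hamiltonian is essentially self-adjoint, and the escape is caused by the linear time dependence.

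Hyperarithmetic power has been found before in Malament--Hogarth spacetimes~\cite{welch}, and transfinite computations have been simulated by discontinuous differential equations~\cite{bournez,gozzi}. Here the equation is linear and quantum mechanical, its coefficients are polynomials, and the time evolution is unitary.

\subsection{Possible pitfalls}

Our solutions satisfy~(\ref{S}) amplitude by amplitude, but they are not strong solutions. A solution that is differentiable in norm and stays in the domain of the closure of $H(t)$ conserves the probability of each sector, because the labels commute with $H(t)$. In our solutions the labels change on passage through infinity, and only the total probability is conserved.

For the same reason, these solutions are not limits in norm of photon-number truncations or of time-sliced products, and their photon-number moments cannot all stay bounded. Theorem~\ref{main} therefore does not conflict with the decidability theorem of~\cite{energy}, nor with the conjecture made there about circuits. A reader who accepts only strong solutions will conclude that our initial value problem has none. We do not know whether a strong solution for a Hamiltonian~(\ref{H}) that is essentially self-adjoint at every instant can decide a noncomputable set.

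Finally, our Hamiltonians are unbounded below, have high degree, and are assumed to be exact at all photon numbers. We have proved no stability under noise.

\section{Implications for other decision problems and for Arithmetic}\label{sec:impl}

Take $A$ to be the set of G\"odel numbers of true sentences of first-order Arithmetic. Theorem~\ref{main} gives a single pair $(H_I,H_P)$ that decides all of them. Each of the following questions is such a sentence:
\begin{itemize}
\item whether a given Diophantine equation has a solution;
\item whether its number of solutions is finite, infinite or even;
\item whether a given bit of Chaitin's $\Omega$ equals $1$.
\end{itemize}
These are the problems considered in~\cite{kieu}. Each is settled in one run on 21 modes, so in this model $\Omega$ does not require a quantum field. Multiplying the Hamiltonian by $1/T$ and replacing $t$ by $t/T$ changes the duration to any prescribed $T>0$.

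G\"odel's Incompleteness Theorem is unaffected, since a run of the algorithm is not a derivation in a recursively axiomatised theory.

\section{Back to Mathematics}\label{sec:back}

We now prove Theorem~\ref{upper}, and then apply it to the Hamiltonians of~\cite{kieu}.

\medskip\noindent{\em The hyperarithmetic bound.}
In a normalised solution, each $c_n$ is Lipschitz with the computable constant $\|H_I|n\rangle\|+\|H_P|n\rangle\|$. Such a solution can be coded by one function $\N\to\N$ that lists rational approximations to the amplitudes at rational times. The Lipschitz bounds, the initial condition and the integrated equations~(\ref{S}) are arithmetical conditions on the code.

Normalisation is arithmetical too. Let $p_N(t)$ be the sum of $|c_n(t)|^2$ over the states with at most $N$ photons. By Dini's theorem, normalisation is equivalent to
\[
\forall k\ \exists N\ \forall N'\ge N\ \forall t\in\mathbb Q\cap[0,1]:\quad 1-2^{-k}\le p_{N'}(t)\le1.
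\]
Now $e\in A$ if and only if some normalised solution with input $e$ gives the result $2$ with probability greater than $\frac12$. This is a $\Sigma^1_1$ statement. The same statement with the result $1$ defines the complement of $A$. Hence $A$ is hyperarithmetic.

\medskip\noindent{\em The case of uniqueness.}
The argument is a linear version of the principle that unique solutions of computable differential equations are computable~\cite{collins}. Let $\phi(t)$ range over the polynomials in $t$ with coefficients in $\mathcal F$, and put $L\phi=\dot\phi+iH(t)\phi$. Every solution satisfies
\begin{equation}
\langle\phi(1)|\psi(1)\rangle-\langle\phi(0)|\psi(0)\rangle=\int_0^1\langle L\phi|\psi\rangle\,dt. \label{dual}
\end{equation}

We claim that the pairs $(\phi(1),L\phi)$ are dense in $\mathcal H\oplus L^1([0,1];\mathcal H)$. If they are not, the Hahn--Banach theorem gives $\eta\in\mathcal H$ and $f\in L^\infty([0,1];\mathcal H)$, not both zero, such that
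\[
\langle\phi(1)|\eta\rangle=\int_0^1\langle L\phi|f\rangle\,dt\qquad\text{for all }\phi.
\]
Take $\phi=q(t)|n\rangle$ with $q$ a real polynomial, and put $k_n(t)=-i\int_0^t\langle H(r)n|f(r)\rangle\,dr$. Integration by parts gives
\[
q(1)\bigl(\langle n|\eta\rangle-k_n(1)\bigr)=\int_0^1\dot q\,\bigl(\langle n|f\rangle-k_n\bigr)\,dt .
\]
Since $q(1)$ and $\dot q$ can be chosen independently, $\langle n|f\rangle=k_n$ almost everywhere and $\langle n|\eta\rangle=k_n(1)$. So the $k_n$ are the amplitudes of a solution that vanishes at $t=0$. By hypothesis they are all zero. Then $f=0$ and $\eta=0$, which is a contradiction.

Given $n$ and a rational accuracy $\rho>0$, search through the $\phi$ with rational coefficients until one is found with
\[
\|\phi(1)-|n\rangle\|+\int_0^1\|L\phi\|\,dt<\rho .
\]
The search ends, by the claim. By~(\ref{dual}), $\langle\phi(0)|\psi(0)\rangle$ is then within $\rho$ of $c_n(1)$. The final amplitudes are therefore computable. We approximate the probabilities of the results $1$ and $2$ from below until one of them exceeds $\frac12$. This decides $A$ and proves Theorem~\ref{upper}.

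\medskip\noindent{\em Kieu's Hamiltonians.}
In~\cite{kieu}, $H_I=\sum_j(a_j^\dagger-\alpha_j^*)(a_j-\alpha_j)$, and $H_P$ is a function of the number operators. Let the running time be $T$, and let $\psi_N$ be the component of a solution with exactly $N$ photons. Only the terms linear in $a_j$ and $a_j^\dagger$ change the photon number. Hence
\[
|\dot p_N|\le2T|\alpha|\sqrt{N+1}\;\|\psi_N\|\,\|\psi_{N+1}\| ,
\]
where $|\alpha|^2=\sum_j|\alpha_j|^2$. If $\psi(0)=0$, it follows that
\[
\sum_N\frac{p_N(t)}{\sqrt{N+1}}\le2T|\alpha|\int_0^t\|\psi(r)\|^2\,dr<\infty .
\]
Since $p_N$ is nondecreasing in $N$ and $\sum_N(N+1)^{-1/2}$ diverges, $\psi\equiv0$.

The search above is uniform in the data, and it works for any computable initial state. So every measurement probability of that apparatus can be computed from the Diophantine equation, $\alpha$ and $T$. This agrees with the criticisms in~\cite{tsirelson,smith,hodges}, and it shows that the two polynomials had to be changed.

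\section{Concluding remarks}

When evolutions are taken to be the normalised solutions of the amplitude equations, linear interpolation between polynomial Hamiltonians decides exactly the hyperarithmetic sets. This remains true if we require an essentially self-adjoint Hamiltonian at every instant, a unitary propagator, and an answer that is never wrong. If we require uniqueness of bounded solutions, only Turing computable sets remain.

The algorithm depends on probability passing through infinity and being returned. Whether any physical system permits this is a question that the present results leave open.

\begin{thebibliography}{99}
\bibitem{kieu} T.~D. Kieu, Computing the noncomputable, Contemp. Phys. {\bf 44} (2003) 51--71; arXiv:quant-ph/0203034.
\bibitem{tsirelson} B.~Tsirelson, The quantum algorithm of Kieu does not solve the Hilbert's tenth problem, arXiv:quant-ph/0111009.
\bibitem{smith} W.~D. Smith, Three counterexamples refuting Kieu's plan for ``quantum adiabatic hypercomputation''; and some uncomputable quantum mechanical tasks, Appl. Math. Comput. {\bf 178} (2006) 184--193.
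\bibitem{hodges} A.~Hodges, Can quantum computing solve classically unsolvable problems?, arXiv:quant-ph/0512248.
\bibitem{mat} Yu.~V. Matiyasevich, {\em Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{jones} J.~P. Jones, Universal Diophantine equation, J. Symbolic Logic {\bf 47} (1982) 549--571.
\bibitem{rogers} H.~Rogers, {\em Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.
\bibitem{nelson} E.~Nelson, {\em Topics in Dynamics I: Flows}, Princeton University Press, 1969.
\bibitem{nielsen} M.~A. Nielsen, Computable functions, quantum measurements, and quantum dynamics, Phys. Rev. Lett. {\bf 79} (1997) 2915.
\bibitem{energy} D.~Rudolph, A.~Motamedi, D.~Sambrani, H.~R. Naeij, U.~Chabaud, S.~Gharibian and S.~Mehraban, Energy, bosons and computational complexity, arXiv:2510.08545.
\bibitem{hogarth} M.~Hogarth, Non-Turing computers and non-Turing computability, PSA 1994, vol.~1, 126--138.
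\bibitem{welch} P.~D. Welch, The extent of computation in Malament--Hogarth spacetimes, Brit. J. Phil. Sci. {\bf 59} (2008) 659--674; arXiv:gr-qc/0609035.
\bibitem{dixmier} J.~Dixmier, {\em Von Neumann Algebras}, North-Holland, 1981.
\bibitem{norton} J.~D. Norton, A quantum mechanical supertask, Found. Phys. {\bf 29} (1999) 1265--1302.
\bibitem{aizenman} M.~Aizenman, On vector fields as generators of flows: a counterexample to Nelson's conjecture, Ann. Math. {\bf 107} (1978) 287--296.
\bibitem{depauw} N.~Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan, C. R. Math. Acad. Sci. Paris {\bf 337} (2003) 249--252.
\bibitem{fischer} F.~Fischer, H.~Schulz-Baldes, D.~Burgarth and D.~Lonigro, When is a bosonic operator a Hamiltonian?, arXiv:2610.33545.
\bibitem{bournez} O.~Bournez, Achilles and the Tortoise climbing up the hyper-arithmetical hierarchy, Theoret. Comput. Sci. {\bf 210} (1999) 21--71.
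\bibitem{gozzi} O.~Bournez and R.~Gozzi, Solvable initial value problems ruled by discontinuous ordinary differential equations, arXiv:2405.00165.
\bibitem{collins} P.~Collins and D.~S. Gra\c ca, Effective computability of solutions of differential inclusions: the ten thousand monkeys approach, J. Universal Computer Science {\bf 15} (2009) 1162--1185.
\end{thebibliography}

\end{document}
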